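\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\PP}{\mathbb{P}^1_C}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Nrd}{Nrd}

\title{$p$-adic Jacquet-Langlands correspondence and descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

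\begin{document}

\begin{abstract}
Chojecki and Knight used patching to identify two candidates for the $p$-adic Jacquet-Langlands correspondence. We give a short local proof, in which the isomorphism is an edge map of a descent spectral sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent One aim of the $p$-adic Langlands program is to attach Banach representations of $p$-adic groups to Galois representations. For $\GL_2(\Qp)$ this has been achieved: a continuous $\rho: G_{\Qp}\to \GL_2(E)$ gives an admissible unitary representation $B(\rho)$ (\cite{col}, \cite{pas}). For the units of the quaternion division algebra $D$ over $\Qp$ there are two candidates, both geometric.

\medskip

\noindent Scholze (\cite{sch1}) turns $B(\rho)$ into a sheaf on the base of the Lubin-Tate tower and takes its cohomology. Knight (\cite{kn}) pairs $B(\rho)$ with the completed cohomology of the Drinfeld tower. The multiplicity spaces of $\rho$ in the results are $D^\times$-representations, written $J'(\rho)$ and $J(\rho)$ respectively. We prove the following.

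\begin{theo}\label{main}
Let $\rho: G_{\Qp}\to\GL_2(E)$ be continuous, and suppose that $\bar\rho$ has none of the forms
$$\begin{pmatrix}\chi_1&0\\0&\chi_2\end{pmatrix},\qquad
\begin{pmatrix}\chi&*\\0&\chi\end{pmatrix},\qquad
\begin{pmatrix}\chi&*\\0&\chi\bar\eps\end{pmatrix}.$$
Then there is a natural isomorphism of $D^\times$-representations
$$J'(\rho)\simeq J(\rho).$$
No hypothesis on $\bar\rho$ is needed unless the semisimplification of $\rho$ is of the form $\chi\oplus\chi\eps^{-1}$.
\end{theo}

\noindent Apart from the last sentence this is the main theorem of Chojecki and Knight (\cite[Theorem 1.1]{ck}; see Remark \ref{conv} for conventions). They prove local-global compatibility for both functors on unitary Shimura curves, globalize $\bar\rho$ and patch. We use none of these steps, and no result of \cite{ck} or \cite{kn}.

\medskip

\noindent The closest earlier work is that of Colmez, Dospinescu and Nizio\l{} (\cite[\S3]{cdn}). They relate Scholze's functor to the Drinfeld tower by a spectral sequence, and our comparison map is essentially theirs. Using Fust's computation of the cohomology of $\SL_2(\Qp)$ (\cite{fu}), they show that it is bijective on irreducible mod $p$ representations outside the Steinberg blocks. In those blocks, which Theorem \ref{main} includes, they show that its kernel and cokernel are finite-dimensional.

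\medskip

\noindent Our simplification is that the error terms need not be computed. The centre of $\GL_2(\Qp)$ acts trivially on group cohomology, and this forces the Weil group to act on the error terms with $w^2=\zeta(w)$, where $\zeta$ is the central character. No quotient of $\rho$ satisfies this relation. So the cokernel plays no role, and it remains to see that one $H^1$ vanishes in characteristic zero. This is done in Sections \ref{s3} and \ref{s4}. It proves the theorem for all irreducible $\rho$, and for all reducible $\rho$ outside one family.

\medskip

\noindent Up to twist, that family consists of the non-split extensions of $\eps^{-1}$ by $1$. In Section \ref{s5} we treat it by approximation with generic reducible representations, using a computation of Greenberg and Stevens (\cite{gs}). Here we rely on Ludwig's vanishing theorem (\cite{lu}), and we follow Hansen's appendix to \cite{jl} and the partial K\"unneth formula of \cite{hm} for the geometry of parabolic induction. Modulo $p$, the Galois action on Scholze's functor in this case was determined globally by Hu and Wang (\cite[Theorem 1.3]{hw}).

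\subsection{Notations}

The coefficient field $E$ is finite over $\Qp$, with integers $\OO$, uniformizer $\varpi$ and residue field $k$. We enlarge it when convenient. Put $C=\mathbb{C}_p$, $G=\GL_2(\Qp)$ and $G'=\SL_2(\Qp)$. Let $Z$ be the centre of $G$, let $P$ be the upper triangular Borel subgroup, and let $\Ind$ be unnormalized induction from $P$ to $G$. Put $U_n=1+\varpi_D^n\OO_D$.

\medskip

\noindent Let $W$ be the Weil group and $\nu:W\to\Qp^\times$ the reciprocity map, sending geometric Frobenii to uniformizers. We identify characters through $\nu$, so the cyclotomic character is $\eps(x)=x|x|$. As $W$ is dense in $G_{\Qp}$, we may use it to define $J$ and $J'$. In an extension of $A$ by $B$, the subobject is $B$. We call $\rho$ \emph{special} if its semisimplification is of the form $\chi\oplus\chi\eps^{-1}$.

\medskip

\noindent Banach representations $\Pi$ of $G$ are admissible and unitary, with a central character $\zeta$. We write $\Pi^0$ for a unit ball and $\pi_s=\Pi^0/\varpi^s$. Group cohomology is continuous. \'Etale cohomology may be computed on the v-site, and it commutes with cofiltered limits of spatial diamonds (\cite[\S14]{sch2}).

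\section{Two constructions}

\noindent The Lubin-Tate and Drinfeld towers over $C$ have the same limit $\MM_\infty$, with commuting actions of $G$, $D^\times$ and $W$ (\cite[Theorem 7.2.3]{sw1}). The Gross-Hopkins map $\MM_\infty\to\PP$ is a $G$-torsor, and $\MM_n=\MM_\infty/U_n$ is the Drinfeld space of level $n$. The set $\pi_0(\MM_n)$ is principal homogeneous under $\Qp^\times/\Nrd(U_n)$. With our conventions, $g\in G$ acts on it by $\det g$ and $w\in W$ by $\nu(w)^{-1}$ (\cite{st}, see also the introduction of \cite{cdn}).

\subsection{First construction}

Let $\pi$ be a smooth representation of $G$ over $\OO/\varpi^s$. Below, $\mathcal U$ runs over the quasi-compact open subsets of $\MM_n$.

\begin{lemm}\label{cont}
For every profinite set $A$ we have
$$H^1(\MM_n\times A,\pi)=\varprojlim_{\mathcal U}\ \mathcal C\bigl(A,H^1(\mathcal U,\pi)\bigr),$$
where $\mathcal C$ denotes locally constant functions.
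\end{lemm}

\begin{proof}
Each connected component of $\MM_n$ is an increasing union of connected affinoids $\mathcal U_i$, and $H^j(\mathcal U_i\times A,\pi)=\mathcal C(A,H^j(\mathcal U_i,\pi))$. For $j=0$ this does not depend on $i$, so there is no $\varprojlim^1$ term.
\end{proof}

\noindent In particular $H^1(\MM_n,\OO/\varpi^s)$ is a limit of discrete modules, and for free $\pi$ its completed tensor product with $\pi$ is $H^1(\MM_n,\pi)$. This completion is left implicit in \cite{ck}. It cannot be omitted, since an invariant tensor of finite rank spans a finite subrepresentation of $\pi$. We put
$$T(\pi)=\Bigl(\varinjlim_n H^1(\MM_n,\pi)\Bigr)^G=\varinjlim_n H^1(\MM_n,\pi)^G.$$
The second equality holds because $G$ is topologically finitely generated and stabilizers in $H^1(\MM_n,\pi)$ are closed, by Lemma \ref{cont}. Knight's space and functor are then
$$(\hat H^1(\Sigma)\widehat\otimes\Pi)^G=T(\Pi):=\Bigl(\varprojlim_s T(\pi_s)\Bigr)[1/p],\qquad J(\rho)=\Hom_W\bigl(\rho,T(B(\rho))\bigr).$$
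Here $\MM_n$ is a union of copies of the space $\Sigma^n_C$ of \cite{ck}, indexed by $\mathbb Z$. The restriction of scalars in \cite{ck} indexes them by $\widehat{\mathbb Z}$ instead. The invariants are the same, because a power of $p\in Z$ acts trivially on $\pi_s$ and translates the indices.

\subsection{Second construction}

Twisting $\pi$ by the torsor $\MM_\infty\to\PP$ gives an \'etale sheaf $\FF_\pi$. Put $S^i(\pi)=H^i(\PP,\FF_\pi)$. For admissible $\pi$, Scholze (\cite[\S4]{sch1}) proves that $S^i(\pi)$ is an admissible smooth $D^\times$-representation with a continuous action of $G_{\Qp}$. It vanishes for $i>2$, and $S^0(\pi)=0$ if $\pi^{G'}=0$. We put
$$S(\Pi^0)=\varprojlim_s S^1(\pi_s),\qquad S(\Pi)=S(\Pi^0)[1/p],\qquad J'(\rho)=\Hom_W\bigl(\rho,S(B(\rho))\bigr).$$
Admissible smooth representations are artinian, so the limit is exact. Hence $S$ takes short exact sequences of Banach representations to sequences which are exact in the middle.

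\subsection{The correspondence}

We normalize $B(\rho)$ as in \cite{em}, so that $\zeta=\eps\det\rho$. We need three of its standard properties, the last two only in Section \ref{s5}.

\begin{itemize}
\item[(B1)] Banach representations of finite length with central character $\zeta$ decompose canonically according to two-dimensional pseudo-characters (\cite[\S1.1]{pas} for $p\ge5$, \cite[\S6]{pt} in general). The representation $B(\rho)$ belongs to $\operatorname{tr}\rho$, and $\chi\circ\det$ belongs to $\chi+\chi\eps^{-1}$. So if $\rho$ is not special, every extension with central character $\zeta$ of a character by $B(\rho)$ splits.

\item[(B2)] Let $\rho$ be a non-split extension of $\eta_2$ by $\eta_1$, with $\eta_1/\eta_2\ne1,\eps^{\pm1}$. Then $B(\rho)$ is an extension of $\Ind(\eta_1\eps\otimes\eta_2)$ by $\Ind(\eta_2\eps\otimes\eta_1)$ (\cite{col}, \cite[\S3]{em}).

\item[(B3)] Let $p\ge5$ and let $\bar\rho$ be a non-split extension of $\bar\eps^{-1}$ by $1$. Then $B(\bar\rho)$ has a unique composition series, with factors $\St$, $1$, $\Ind(\bar\eps\otimes\bar\eps^{-1})$ from the socle upwards (\cite[\S VII.4]{col}). A lift $\rho^0$ of $\bar\rho$ to $\OO$ with determinant $\eps^{-1}$ gives a unit ball in $B(\rho^0[1/p])$ which lifts $B(\bar\rho)$. Its reduction modulo $\varpi^s$ depends only on $\rho^0/\varpi^s$ (\cite{ki}, \cite[\S3.3]{em}).
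\end{itemize}

\begin{rema}\label{conv}
This is the normalization required by the local-global compatibilities of \cite[\S3]{ck}. The third excluded shape is stated there in words, and the proof of \cite[Proposition 3.2]{ck} fixes its order: the extension which is allowed is the one where $B(\bar\rho)$ has Steinberg socle, as in (B3). This is also the hypothesis of \cite{em}. We claim nothing when $\rho$ is itself an extension of $\chi\eps$ by $\chi$, a case which the hypothesis excludes and which is also set apart in \cite{hw}. For the opposite conventions see Remark \ref{other}.
\end{rema}

\section{Descent}\label{s3}

\noindent Fix $\zeta$, and let $\fa\subset\OO[W]$ be the two-sided ideal generated by the elements $w^2-\zeta(w)$ for $w\in W$.

\begin{prop}\label{tors}
Let $\pi$ be a smooth representation of $G$ over $\OO/\varpi^s$ with central character $\zeta$. There is a functorial $W\times D^\times$-equivariant map
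$$c:S^1(\pi)\to T(\pi)$$
whose kernel and cokernel are killed by $\fa$. The kernel embeds functorially in $H^1(G',\pi)$.
\end{prop}

\begin{proof}
The quotient stack of $\MM_\infty$ by $G\times U_n$ has two presentations,
$$X_n=[\PP/U_n]=[\MM_n/G].$$
The representation $\pi$ defines a sheaf on $X_n$, which pulls back to $\FF_\pi$ on $\PP$ and to the constant sheaf on $\MM_n$.

As $\PP$ is spatial, the first presentation gives a spectral sequence $H^i(U_n,S^j(\pi))\Rightarrow H^{i+j}(X_n,\pi)$ with discrete coefficients. The terms with $i>0$ die in the colimit over $n$, so $\varinjlim_n H^1(X_n,\pi)=S^1(\pi)$.

The second presentation gives $E_1^{ij}=H^j(\MM_n\times G^i,\pi)\Rightarrow H^{i+j}(X_n,\pi)$. Let $N_n$ be the module of functions $\pi_0(\MM_n)\to\pi$, with the product topology. The row $j=0$ is the complex of continuous cochains of $G$ in $N_n$. By Lemma \ref{cont}, a class in $H^1(\MM_n\times G,\pi)$ is determined by its fibres over the points of $G$. Hence $E_2^{01}=H^1(\MM_n,\pi)^G$, and we get an exact sequence
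$$0\to H^1(G,N_n)\to H^1(X_n,\pi)\to H^1(\MM_n,\pi)^G\to H^2(G,N_n).$$
We define $c$ as the colimit of the middle maps.

Let $w\in W$, and view $z=\nu(w)$ as an element of $Z$. For $f\in N_n$ we have
$$(zf)(x)=\zeta(z)f(z^{-2}x),\qquad (w^2f)(x)=f(z^2x).$$
So $z\circ w^2=\zeta(w)$ on $N_n$. The central element $z$ acts trivially on the cohomology of $G$. Therefore $\fa$ kills every $H^i(G,N_n)$, and with them the kernel and cokernel of $c$.

Finally put $G_n=\det^{-1}(\Nrd U_n)$. Shapiro's lemma gives $H^1(G,N_n)=H^1(G_n,\pi)$. The zero set of a continuous cocycle $G_n\to\pi$ is an open subgroup, so if it contains $G'$ then it contains some $G_m$. Thus $\varinjlim_n H^1(G_n,\pi)$ injects into $H^1(G',\pi)$.
\end{proof}

\noindent Passing to the limit over $s$ we get a continuous map $c:S(\Pi)\to T(\Pi)$. Let $K(\Pi)$ be its kernel.

\begin{prop}\label{ban}
We have $\fa K(\Pi)=0$ and $\fa^2T(\Pi)\subset c(S(\Pi))$. If $H^1(G',\Pi^0)$ is torsion, then $K(\Pi)=0$.
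\end{prop}

\begin{proof}
The first claim is immediate. Let $(t_s)\in\varprojlim T(\pi_s)$ and $a,a'\in\fa$. Each $at_s$ lifts to some $x_s\in S^1(\pi_s)$, and $a'x_s$ does not depend on the choice of lift. So the $a'x_s$ are compatible, and they lift $(a'at_s)$. For the last claim, the kernel of $c$ on $S(\Pi^0)$ embeds in $\varprojlim H^1(G',\pi_s)$. This group is a quotient of $H^1(G',\Pi^0)$, since the transition maps on cochains are surjective.
\end{proof}

\section{Comparison}\label{s4}

\noindent From now on $\Pi=B(\rho)$, and we abbreviate $S=S(\Pi)$, $T=T(\Pi)$ and $K=K(\Pi)$. The map $c$ induces a continuous $D^\times$-equivariant map $J'(\rho)\to J(\rho)$. By the open mapping theorem, we only have to show that it is bijective.

\begin{theo}\label{comp}
\begin{enumerate}
\item Suppose that $\rho$ is not an extension of a character $\chi$ by $\chi\eps^{-1}$. Then $J'(\rho)\to J(\rho)$ is injective and $J(\rho)=\Hom_W(\rho,S/K)$.
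\item Suppose that $\rho$ is not special. Then $K=0$, and so $J'(\rho)\simeq J(\rho)$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) On $\rho/\fa\rho$ we have $w^2=\zeta(w)$. This quotient is not all of $\rho$, for taking determinants would give $(\det\rho)^2=\zeta^2$, that is $\eps^2=1$. If it were a character $\chi$, then $\chi^2=\zeta$ and the kernel would be $\chi^{-1}\det\rho=\chi\eps^{-1}$, which is excluded. Hence $\fa\rho=\rho$. By Proposition \ref{ban}, every map $\rho\to K$ is zero and every map $\rho\to T$ lands in $c(S)=S/K$.

(2) We check that $H^1(G',\Pi^0)$ is torsion. If $\zeta(-1)=-1$, it is killed by $2$, because $-1$ is central in $G'$. Otherwise let $b:G'\to\Pi^0$ be a cocycle. Then $2b(-1)=b(1)=0$, so $-1$ acts trivially on the extension of $E$ by $\Pi$ defined by $b$. Letting $Z$ act by $\zeta$, we get a representation of $G'Z$. This subgroup has finite index in $G$, so Frobenius reciprocity gives
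$$\Ext^1_{G'Z,\zeta}(\zeta,\Pi)=\Ext^1_{G,\zeta}\bigl(\operatorname{ind}_{G'Z}^G\zeta,\Pi\bigr).$$
After enlarging $E$, the induced representation is a sum of characters, and the right side vanishes by (B1). So $b$ is the coboundary of a vector of $\Pi$, and a power of $p$ kills its class.
\end{proof}

\begin{rema}\label{other}
Suppose one uses instead the normalization $\zeta=\eps^{-1}\det\rho$ of \cite{pas}, and excludes the reductions with subobject $\chi\bar\eps$ and quotient $\chi$. Then the proof above gives the whole theorem. Indeed, the determinant argument again shows that $\fa\rho=\rho$. For the special $\rho$ which are then allowed, the construction of \cite{pas} gives $B(\rho)$ as the common kernel of some endomorphisms of an injective object containing no character. The embedding of $B(\rho)$ extends to any extension of a character by $B(\rho)$, and the extended map is killed by those endomorphisms. It is therefore a retraction, so the conclusion of (B1) still holds.
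\end{rema}

\section{Special representations}\label{s5}

\noindent It remains to consider a special $\rho$ satisfying the hypothesis of Theorem \ref{main}. The constituents of $\bar\rho$ are $\bar\chi$ and $\bar\chi\bar\eps^{-1}$. The hypothesis forces $\bar\eps^2\neq1$, so $p\ge5$, and it forces $\bar\rho$ to be non-split with subobject $\bar\chi$. Hence $\rho$ has exactly one stable line, on which the action is by $\chi$. By Theorem \ref{comp}(1), the following result completes the proof of Theorem \ref{main}.

\begin{theo}\label{lift}
For such $\rho$, every $W$-equivariant map $\rho\to S/K$ lifts to $S$.
\end{theo}

\noindent The sheaf $\FF_{\chi\circ\det}$ is constant on $\PP$, and $W$ acts on its sections by $\chi$. So we may twist and assume that $\chi=1$. Let $\rho^0$ be the lattice with reduction $\bar\rho$. It is an extension of $\eps^{-1}$ by $1$. There are three preparatory steps: we find the Galois action for principal series, we show that $S^2(B(\bar\rho))$ vanishes, and we approximate $\rho^0$ by generic extensions.

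\begin{lemm}\label{ps}
For unitary characters $\chi_1,\chi_2$, the group $W$ acts on $S(\Ind(\chi_1\otimes\chi_2))$ through $\chi_2$.
\end{lemm}

\begin{proof}
We work modulo $\varpi^s$, with diamonds over $\bar{\mathbb F}_p$. Let $\EE$ be the stable bundle of slope $1/2$ on the Fargues-Fontaine curve $X$, and let $\infty$ be the divisor given by $C$. The space $\PP$ classifies subsheaves $\EE'\subset\EE$ of colength one at $\infty$. These have the form $V\otimes\OO_X$ for a $\Qp$-local system $V$ of rank two, and $\MM_\infty$ classifies trivializations of $V$ (\cite[\S6.3]{sw1}, \cite[Lectures 23, 24]{sw2}). The group $W$ acts through its action on $\Spd C$ over $\Div^1=\Spd\breve{\mathbb Q}_p/\varphi^{\mathbb Z}$.

The map $q:\MM_\infty/P\to\PP$ classifies lines $L\subset V$. Let $\mathcal B$ be the space of fibrewise non-zero sections of $\EE$. Then $Y=\mathcal B/\Qp^\times$ classifies rank one local systems $L$ with a fibrewise non-zero map $L\otimes\OO_X\to\EE$. By stability, the cokernel $\mathcal Q$ of such a map is a line bundle. So exactly one $\EE'$ contains $L$, namely the preimage of $\mathcal Q(-\infty)$. Therefore
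$$\MM_\infty/P=Y_C:=Y\times\Spd C,$$
with $W$ acting on the second factor only.

Put $\psi=\chi_1/\chi_2$, and let $\psi(L)$ be the associated local system on $Y$. The fibres of $q$ are profinite, so
$$\FF_{\Ind(\chi_1\otimes\chi_2)}=Rq_*\psi(L)\otimes\FF_{\chi_2\circ\det}.$$
We must therefore show that $W$ acts trivially on $H^1(Y_C,\psi(L))$.

The subfield $\mathbb Q_{p^2}\subset D$ acts on $\EE$, and $\mathcal B/\mathbb Q_{p^2}^\times=\Spd\breve{\mathbb Q}_p/\varphi^{2\mathbb Z}$ is a double cover of $\Div^1$ (\cite[Corollary II.2.4]{fs}). Hence $Y$ is the limit of the finite \'etale covers $Y_i=\mathcal B/\Qp^\times(1+p^i\mathbb Z_{p^2})$ of $\Div^1$. For large $i$ the sheaf $\psi(L)$ is defined on $Y_i$, and any given $\psi(L)$-torsor on $Y_C$ is defined on $Y_i\times\Spd C$. By Drinfeld's lemma (\cite{we}, \cite[Lemma 16.3.2]{sw2}), pullback identifies the finite \'etale covers of $\Div^1$ with those of $\Div^1\times\Spd C$. So the torsor comes from $Y_i$, and $W$ fixes its class.
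\end{proof}

\begin{lemm}\label{van}
We have $S^2(B(\bar\rho))=0$.
\end{lemm}

\begin{proof}
Ludwig's theorem (\cite[Theorem 4.6]{lu}) says that $S^2$ vanishes on all mod $p$ principal series, hence also on $\St$. So it is enough to treat $\Theta=B(\bar\rho)/\St$. By (B3) and the same theorem, $1\subset\Theta$ induces a surjection $k=S^2(1)(1)\to S^2(\Theta)(1)$. In particular, inertia acts trivially on the target.

Take a point of the Lubin-Tate disc over a finite extension $F$ of $\breve{\mathbb Q}_p$, whose period $x\in\mathbb P^1(F)$ has degree at least three over $\breve{\mathbb Q}_p$. No non-central element of $D^\times$ fixes $x$, so the corresponding formal group has absolute endomorphism ring $\mathbb Z_p$. By Serre's theorem (\cite[Th\'eor\`eme 5]{se}), the action of $G_F$ on its Tate module has open image $\Gamma\subset G$.

The stalk of $\FF_\pi$ at $x$ is $\pi$, with $G_F$ acting through $\Gamma$. Cup product with the cycle class in $H^2_x(\PP,\mathbb F_p(1))$ gives a $G_F$-equivariant map $\gamma_\pi:\pi\to S^2(\pi)(1)$. It is functorial in $\pi$ and bijective for $\pi=1$. So if $S^2(\Theta)\ne0$, then $\gamma_\Theta$ is a non-zero $\Gamma$-invariant linear form on $\Theta$.

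The linear forms on $\Theta$ with open stabilizer make up a $G$-stable subspace of $\Theta^\vee$. It is a union of finite-dimensional $k[[\GL_2(\mathbb Z_p)]]$-submodules, and $\Theta^\vee$ is noetherian, so it is finite-dimensional. Thus $\Theta$ would have a non-zero finite-dimensional quotient, contrary to (B3).
\end{proof}

\begin{lemm}\label{approx}
For each $s\ge1$ there are a character $\eta\ne1$ with $\eta\equiv1 \bmod\varpi^s$, and an extension $\rho'^0$ of $\eta^{-1}\eps^{-1}$ by $\eta$, such that $\rho'^0/\varpi^s\simeq\rho^0/\varpi^s$.
\end{lemm}

\begin{proof}
All cohomology is that of $G_{\Qp}$. The modules $H^1(\OO)$ and $H^1(\OO(1))$ are free of rank two and in perfect duality, and their formation commutes with reduction modulo $\varpi^s$. The class $b\in H^1(\OO(1))$ of $\rho^0$ is non-zero modulo $\varpi$. Let $\ell\in H^1(\OO)$ generate its orthogonal. The maximal abelian pro-$p$ quotient of $G_{\Qp}$ is $\mathbb Z_p^2$, so there is a character $\eta$ with values in $1+\varpi^s\OO$ such that $\eta^2\equiv1+\varpi^s\ell \bmod\varpi^{2s}$. In particular $\eta\neq 1$.

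By the Euler characteristic formula, $H^1(\OO(\eta^2\eps))$ has rank one. Choose a class $b'$ in it which is not divisible by $\varpi$. Its image $b'_s\in H^1(\OO/\varpi^s(1))$ is non-zero modulo $\varpi$. This image lifts to $\OO/\varpi^{2s}(\eta^2\eps)$, and the obstruction to such a lift is $\ell\cup b'_s$. So $\ell\cup b'_s=0$, and $b'_s$ is a unit multiple of $b$ modulo $\varpi^s$. We let $\rho'^0$ be the extension with class $b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Fix $\tau\in W$ with $\nu(\tau)=-1$. It acts on $\rho^0$ with eigenvalues $1$ and $-1$. Let $v$ span the $(-1)$-eigenspace, and let $\fn\subset\OO[W]$ be its annihilator. As $\bar\rho$ is non-split, $v$ generates $\rho^0$, so $\rho^0=\OO[W]/\fn$. It is enough to prove that
\begin{equation}\label{claim}
\fn\,(1-\tau)\,S=0.
\end{equation}
Indeed, given $f:\rho\to S/K$, lift $f(v)$ to $x\in S$. Then $y=\frac12(1-\tau)x$ also lifts $f(v)$ and is killed by $\fn$, so $v\mapsto y$ defines a lift of $f$.

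Fix $s$ and take $\rho'^0$ as in Lemma \ref{approx}. Put $\eta_1=\eta$ and $\eta_2=\eta^{-1}\eps^{-1}$, so that $\eta_1(\tau)=1$, $\eta_2(\tau)=-1$ and $\eta_1/\eta_2\ne1,\eps^{\pm1}$. Define $v'$ and $\fn'$ for $\rho'^0$ as above, with $v'\equiv v \bmod\varpi^s$. Then $\fn$ and $\fn'$ have the same image in $(\OO/\varpi^s)[W]$, namely the annihilator of this common generator.

Let $\Pi'^0\subset\Pi'$ be attached to $\rho'^0$ by (B3), so that $\Pi'^0/\varpi^s\simeq\pi_s$. Both $S^0$ and $S^2$ vanish on $B(\bar\rho)$, by (B3) and Lemma \ref{van}. Hence we have an exact sequence
\begin{equation}\label{flat}
0\to S(\Pi'^0)\xrightarrow{\ \varpi^s\ }S(\Pi'^0)\to S^1(\pi_s)\to0.
\end{equation}
There is a similar sequence for every power of $\varpi$, so $S(\Pi')$ is a Banach space with a continuous action of $G_{\Qp}$.

Let $S_1\subset S(\Pi')$ be the $\eta_1$-eigenspace. By (B2) and Lemma \ref{ps}, the action on $S(\Pi')/S_1$ is through $\eta_2$. Let $y\in(1-\tau)S(\Pi')$. Then $\tau y=-y$, and
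$$w\longmapsto \eta_2(w)^{-1}wy-y$$
is a continuous cocycle with values in $S_1\otimes\eta_2^{-1}$ which vanishes at $\tau$. The space $H^1(G_{\Qp},E(\eta_1/\eta_2))$ is a line, and no non-zero coboundary vanishes at $\tau$. So every scalar cocycle vanishing at $\tau$ is a multiple of the cocycle $\beta$ defined by
$$wv'=\eta_2(w)\bigl(v'+\beta(w)u'\bigr),$$
where $u'$ spans the stable line of $\rho'^0$. Testing against continuous linear forms, we see that our cocycle equals $\beta(w)y_1$ for some $y_1\in S_1$. Thus $u'\mapsto y_1$, $v'\mapsto y$ is equivariant, and $\fn'y=0$.

We have shown that $\fn'(1-\tau)$ kills $S(\Pi')$. By \eqref{flat} it kills $S(\Pi'^0)$, and then $S^1(\pi_s)$. Hence $\fn(1-\tau)$ kills $S^1(\pi_s)$ too. As $s$ was arbitrary, \eqref{claim} follows.
\end{proof}

\end{document}
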